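# An infinite cascade of regular and strange attractors in a mathematical model of cell metabolism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ten-dimensional model of steroid transformation by *Arthrobacter globiformis* cells. Varying the dissipation α of the kinetic membrane potential, Grytsay and Musatenko found numerically cycles of multiplicities 1 to 14, tori, and strange attractors. We prove that, on open sets of kinetic constants, variation of α alone produces an infinite cascade. A stable cycle of every large multiplicity n occurs at $\alpha^{(n)}=\alpha_*+Kn^{-2}(1+o(1))$. Depending on the constants, consecutive cycles are joined by an order–order transition, by motion on a torus, or by chaos. In the last case, every step contains a set of α of positive measure with a strange attractor. Its KS-entropy is of exact order $1/n$. Its Lyapunov dimension exceeds 2 by a quantity of the same order and equals the Hausdorff dimension of its invariant measure. The constants are constructed and differ from the experimentally fitted ones.

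## 1. Introduction

Feedback between enzymes and their substrates lets a cell organize its metabolism in time. Periodic and irregular oscillations of this origin are known in glycolysis, in calcium signalling, and in bacterial cultures. A basic question is how one mode replaces another when a single physiological parameter changes.

A detailed example is the model of steroid transformation by *Arthrobacter globiformis*, built by Gachok, Grytsay and their experimental collaborators [1]. Grytsay and Musatenko [2] computed its attractors as functions of α. They saw the multiplicity of the cycle grow one unit at a time, up to 14. Some transitions were of the order–order type and others passed through chaos. They also reported tori, and Lyapunov dimensions between 2.07 and 2.32. Later papers added further bifurcation diagrams, Fourier spectra, invariant measures and the Krebs cycle [3–5]. These results are numerical. We know of no proof of the cascade for any choice of the constants.

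Here we prove that the cascade occurs, that it can be infinite, and that it obeys definite asymptotic laws. We find constants for which the NAD·H subsystem emits rare pulses that shift the phase of an oscillator formed by hydrocortisone, its enzyme and the membrane potential. All couplings of the model remain present.

The general mechanisms are known. Return maps near a disappearing saddle-node cycle were studied by Afraimovich and Shilnikov and by Newhouse, Palis and Takens [6]. Turaev and Shilnikov found the blue sky catastrophe in this setting [7], and Díaz, Rocha and Viana proved the prevalence of strange attractors in critical saddle-node cycles [8]. The creation of chaos by kicking a Hopf cycle with strong shear, and the theory we use to prove it, are due to Wang and Young [9, 10]; see also [11, 12]. Our contribution is to realize these mechanisms in the autonomous metabolic equations, with α as the only control parameter, and to compute the limiting return map.

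## 2. Mathematical model and methods of its analysis

With $V(X)=X/(1+X)$, the model of [2] is

$$
\begin{aligned}
\dot G&=\frac{G_0}{N_3+G+\gamma_2\psi}-l_1V(E_1)V(G)-\alpha_3G,\\
\dot P&=l_1V(E_1)V(G)-l_2V(E_2)V(N)V(P)-\alpha_4P,\\
\dot B&=l_2V(E_2)V(N)V(P)-k_1V(\psi)V(B)-\alpha_5B,\\
\dot E_1&=\frac{E_{10}G^2}{\beta_1+G^2}\,\frac{N_1}{N_1+P+mN}-l_1V(E_1)V(G)+l_4V(e_1)V(Q)-\alpha_1E_1,\\
\dot e_1&=l_1V(E_1)V(G)-l_4V(e_1)V(Q)-\alpha_1e_1,\\
\dot Q&=\frac{6lV(2-Q)V(O_2)}{1+\psi^2}-l_6V(e_1)V(Q)-l_7V(Q)V(N),\\
\dot O_2&=\frac{O_{20}}{N_5+O_2}-\frac{lV(2-Q)V(O_2)}{1+\psi^2}-\alpha_7O_2,\\
\dot E_2&=\frac{E_{20}P^2}{\beta_2+P^2}\,\frac{N}{\beta+N}\,\frac{N_2}{N_2+B}-l_{10}V(E_2)V(N)V(P)-\alpha_2E_2,\\
\dot N&=-l_2V(E_2)V(N)V(P)-l_7V(Q)V(N)+\frac{k_2V(B)\psi}{K_{10}+\psi}+\frac{N_0}{N_4+N}-\alpha_6N,\\
\dot\psi&=l_5V(E_1)V(G)+l_8V(N)V(Q)-\alpha\psi .
\end{aligned}\tag{1}
$$

Here $G,P,B$ are the steroids and $E_1,e_1,E_2$ the enzyme forms. The variable $Q$ is the oxidized respiratory chain, $O_2$ is oxygen, $N$ is NAD·H, and ψ is the kinetic membrane potential. By *constants* we mean the 34 positive parameters other than α.

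Our modes consist of pulses of $N$ separated by oscillations of $G,E_1,\psi$. The *multiplicity* is the number of these oscillations between two pulses, counted on a fixed section. Following [2], we write $n\cdot2^0$ for a cycle with one pulse and multiplicity n, $n\cdot2^j$ for its j-th doubling, and $n\cdot2^x$ for a strange attractor.

An SRB measure is an invariant probability measure with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds. We denote its exponents by $\lambda_1\ge\dots\ge\lambda_{10}$, its KS-entropy by $h$, and its predictability horizon by $t_{\min}=1/h$. When $\lambda_2=0$ and $\lambda_1+\lambda_3<0$, its Lyapunov (Kaplan–Yorke) dimension is
$$D_{\rm Fr}=2+\lambda_1/|\lambda_3|.$$

We use the standard theorems on normally hyperbolic and slow manifolds [13], passage through a generic fold [14], and centre manifolds, stable foliations and the Hopf normal form [15]. "Smooth" means $C^k$ for a fixed, sufficiently large k. Chaos will follow from the next result.

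**Theorem WY** (Wang and Young [9, 10]; this form of the hypotheses is given in [11, §3.2]). *Let L be sufficiently large, and let f be sufficiently $C^3$-close to $s+L\sin s$. Let $T_{n,a}$ be embeddings of an annulus $\Sigma=S^1\times[-y_0,y_0]$ into itself, with a ranging over an interval of length 2π. Assume:*

1. *$T_{n,a}(s,y)\to(a+F(s,y),0)$ in $C^3$ with respect to $(s,y,a)$ as $n\to\infty$, where $F(s,0)=f(s)$;*
2. *$\partial_yF(s,0)\ne0$ at the critical points of f;*
3. *the ratio of the values of $|\det DT_{n,a}|$ at any two points is uniformly bounded.*

*Then for every large n there is a set of a of positive measure for which $T_{n,a}$ has a unique ergodic SRB measure, and almost every point of Σ is generic for it. For these a, every periodic orbit has a Lyapunov exponent at least $c_0$, where $c_0>0$ does not depend on n or a.*

The last assertion is Theorem 2(1)(i) in the arXiv version of the first paper in [9].

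## 3. Results of the study

**Theorem.** *There are nonempty open sets $U_A,U_B,U_C$ of constants with the following properties. For each point of these sets there are $\alpha_*>0$, $K>0$ and a decreasing sequence*
$$\alpha^{(n)}=\alpha_*+Kn^{-2}(1+o(1)),\qquad n\ge n_0 .\tag{2}$$
*For $\alpha\in I_n=[\alpha^{(n+1)},\alpha^{(n)}]$, system (1) has a compact attracting set $\mathcal A_\alpha$ in the positive orthant, with an open trapping region $\mathcal O_\alpha$. Its orbits have multiplicity $n+O(1)$. At $\alpha^{(n)}$ it contains a stable cycle $n\cdot2^0$, which persists on a fraction of $I_n$ bounded away from zero.*

**(A) Order–order.** *In $U_A$, the set $\mathcal A_\alpha$ is a single stable cycle for all $\alpha\in(\alpha_*,\alpha^{(n_0)}]$. Its length and period tend to infinity as $\alpha\downarrow\alpha_*$ (a blue sky catastrophe).*

**(B) Order–torus–order.** *In $U_B$, the set $\mathcal A_\alpha$ is a two-dimensional torus. On a subset of each $I_n$ of positive measure, its return map is conjugate to an irrational rotation.*

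**(C) Order–chaos–order.** *In $U_C$, the set $\mathcal A_\alpha$ always contains a horseshoe. For each j and all large n, a stable cycle $n\cdot2^j$ occurs in $I_n$. Each $I_n$ contains a set $J_n$ of positive measure on which $\mathcal A_\alpha$ is a strange attractor $n\cdot2^x$: it carries an ergodic SRB measure that describes Lebesgue-almost every orbit in $\mathcal O_\alpha$. There are $C_1,C_2,\lambda_*>0$ such that, uniformly in $\alpha\in J_n$,*
$$\frac{C_1}{n}\le h=\lambda_1\le\frac{C_2}{n},\qquad\lambda_2=0,\qquad\lambda_3\to-\lambda_*,\qquad (D_{\rm Fr}-2)\,t_{\min}\to\frac1{\lambda_*}.\tag{3}$$
*Moreover, $D_{\rm Fr}$ equals the Hausdorff dimension of the SRB measure.*

We first separate (1) into an oscillator and a pulse generator. We then compute the return map, show that α controls it, and read off the three scenarios.

### 3.1. Separation of the two subsystems

Give $l_2,l_4,\beta_2,N_2,N_5,\alpha_4,\alpha_5,\alpha_7$ any positive values, for example those of [2]. Let $c,\gamma\in(0,1)$ and $\alpha_1,\rho,R,\varepsilon,\delta>0$, and let ζ, ν be small real numbers. Put $\alpha=1+\delta\nu$ and define the other constants by Table 1.

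**Table 1.** Constants and rescaled variables.

| Variable | Constants |
|---|---|
| $G=\dfrac{c(c+\delta g)}{(1-c)\delta^{2}}$ | $G_0=c\delta^{-6}$, $N_3=(1-\gamma)\delta^{-4}$, $\gamma_2=\gamma\delta^{-5}$, $l_1=c(1+\delta)\delta^{-2}$, $\alpha_3=\delta^2$ |
| $E_1=(1+x)/\delta$ | $E_{10}=2(c+\delta\alpha_1+\delta\varepsilon)\delta^{-2}$, $\beta_1=c^4(1-c)^{-2}\delta^{-4}$, $N_1=\delta^{-4}$, $m=6\varepsilon c^{-1}\delta^{-3}$ |
| $\psi=\delta(1+\delta u)$ | $l_5=\delta(1+\delta)$, $l_8=\delta^2$ |
| $N=\xi/6$ | $k_2=R\delta^{-2}$, $K_{10}=\delta^3$, $N_0=R(3+\zeta)/(6\delta)$, $N_4=1/\delta$, $\alpha_6=R$ |
| $E_2=\delta\eta$ | $E_{20}=16R\rho\delta$, $\beta=1/6$, $l_{10}=5R\rho$, $\alpha_2=R\rho$ |
| $B=\delta^2b$ | $k_1=l_2\delta^{-2}$ |
| $Q=\delta q$ | $l=3R/5$, $l_6=R/(5\delta)$, $l_7=R/\delta$ |
| $(P,e_1,O_2)=\delta^{-2}(p_1,p_2,p_3)$ | $O_{20}=\delta^{-4}$ |

We work on compact sets where $x>-1$ and $\xi,p_i>0$. There $V(G),V(P),V(e_1),V(O_2)$ all equal $1+O(\delta^2)$. So do $P^2/(\beta_2+P^2)$, $N_2/(N_2+B)$, $\psi/(K_{10}+\psi)$ and $1/(1+\psi^2)$. Up to errors $O(\delta^2)$, we also have
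$$(1+\delta)V(E_1)=1+\delta V(x),\qquad \frac{2G^2}{\beta_1+G^2}=1+\frac{\delta g}{c},\qquad \frac{N_1}{N_1+P+mN}=1-\frac{\delta\varepsilon\xi}{c},$$
$$\delta^4(N_3+G+\gamma_2\psi)=1+\delta\gamma u,\qquad V(\psi)/\delta=1+\delta u-\delta .$$

Write $V_N=\xi/(6+\xi)$. Substitution in (1) gives the following equations, each up to a smooth remainder $O(\delta)$:

$$
\begin{aligned}
\dot x&=g-cV(x)-\alpha_1x-\varepsilon(\xi-1),\\
\dot g&=-(1-c)\bigl(V(x)+\gamma u\bigr),\\
\dot u&=V(x)-u-\nu,
\end{aligned}\tag{4}
$$

$$
\begin{aligned}
\dot\xi&=R(3+\zeta-\xi+6b-6qV_N),&\delta\dot b&=l_2\bigl(\eta V_N-(1+\delta u)b\bigr),\\
\dot\eta&=R\rho\Bigl(\frac{16\xi}{1+\xi}-\eta(1+5V_N)\Bigr),&\delta\dot q&=R\Bigl(\frac{12-q}{5}-qV_N\Bigr),
\end{aligned}\tag{5}
$$

$$\dot p_1=c-\alpha_4p_1,\qquad\dot p_2=c-\alpha_1p_2,\qquad\dot p_3=1/p_3-\alpha_7p_3.\tag{6}$$

The omitted first-order terms in (5) involve only the variables $\xi,\eta,b,q$ and do not contain ν. System (6) has an exponentially stable equilibrium.

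The variables b and q are fast and stable. By Fenichel's theorem they are eliminated on an attracting slow manifold that depends smoothly on $\delta\ge0$. On it,
$$b=(1-\delta u)\eta V_N+\delta b_1(\xi,\eta)+O(\delta^2),\qquad q=\frac{12}{1+5V_N}+\delta q_1(\xi,\eta)+O(\delta^2).$$
Thus (5) becomes
$$
\begin{aligned}
\dot\xi&=R\bigl[6V_N(\eta-\Psi(\xi))+\zeta-6\delta u\eta V_N\bigr]+\delta Z_1(\xi,\eta)+O(\delta^2),\\
\dot\eta&=R\rho(1+5V_N)\bigl(\Phi(\xi)-\eta\bigr)+\delta Z_2(\xi,\eta)+O(\delta^2),
\end{aligned}\tag{7}
$$
where $Z_1,Z_2$ do not depend on ν, and
$$\Psi=\frac52+\frac\xi6+\frac{10}{1+\xi}-\frac3\xi,\qquad\Phi=\frac{8\xi(6+\xi)}{3(1+\xi)^2}.$$
At $\delta=0$, the planar system (7) drives (4) without feedback.

### 3.2. The oscillator

**Lemma 1.** *Let $\varepsilon=\nu=0$. For small c, and then small $\alpha_1$, system (4) has a supercritical Hopf bifurcation at some $\gamma\in(0,1)$, with a negative third eigenvalue. If $c_1$ is the cubic coefficient of its normal form, the shear $\sigma=\operatorname{Im}c_1/\operatorname{Re}c_1$ can be made arbitrarily large.*

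*Proof.* By continuity it suffices to treat $\alpha_1=0$. The characteristic polynomial at the origin is
$$\Delta(\lambda)=\lambda^2(\lambda+1)+U(\lambda),\qquad U(\lambda)=c\lambda^2+\lambda+(1-c)(1+\gamma).$$
At $\gamma=2c/(1-c)$ it equals $(\lambda^2+1)(\lambda+1+c)$. The root i crosses the imaginary axis, since
$$\operatorname{Re}\frac{d\lambda}{d\gamma}=\frac{1-c}{2+2(1+c)^2}>0.$$

The only nonlinearity is $V(x)-x=-x^2+x^3+\dots$, and its transfer function to x is $-U/\Delta$. On the centre manifold write
$$x=z+\bar z+x_{11}|z|^2+x_{20}z^2+\bar x_{20}\bar z^2+\dots$$
The quadratic terms give
$$x_{11}=\frac{2U(0)}{\Delta(0)}=2,\qquad x_{20}=\frac{U(2i)}{\Delta(2i)}=-\frac{1-3c+2i}{3(1+c+2i)}.$$
The coefficient of $z^2\bar z$ in the nonlinearity is $3-2x_{11}-2x_{20}$. Multiplying it by the residue $-U(i)/\Delta'(i)$, we obtain
$$c_1=\frac{(1+i)(1+9c+2i)}{6i(1+c+i)(1+c+2i)}=-\frac i6-\Bigl(\frac9{20}+\frac{11i}{60}\Bigr)c+O(c^2).$$
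Hence $\operatorname{Re}c_1<0$ for small c, and $\sigma\sim10/(27c)$. ∎

From now on we parametrize γ by the real part κ of the critical eigenvalues. We denote the Hopf frequency by $\omega_0$.

### 3.3. The pulse generator

**Lemma 2.** *Let $\delta=\zeta=0$ and let ρ be small. Then $(1,14/3)$ is a nondegenerate saddle-node of (7), which disappears for $\zeta>0$. Its unstable separatrix returns along the centre direction and closes up to a smooth attracting circle $\mathcal C$.*

*Proof.* Direct calculation gives
$$\Phi-\Psi=\frac{(6+\xi)(\xi-1)^2(3-\xi)}{6\xi(1+\xi)^2},\qquad \Psi'=\frac{\xi^4+2\xi^3-41\xi^2+36\xi+18}{6\xi^2(1+\xi)^2}.$$
The nullclines thus have a quadratic tangency at $(1,14/3)$. The Jacobian there is
$$\frac R7\begin{pmatrix}-4&6\\8\rho&-12\rho\end{pmatrix},\tag{8}$$
with zero determinant and negative trace. Increasing ζ lowers the first nullcline at nonzero speed and removes the tangency. This proves the first assertion.

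The numerator of Ψ′ equals 16 at $\xi=1$ and $-108$ at $\xi=3$. By Descartes' rule it has exactly two positive roots, both simple, and $1<\xi_-<3<\xi_+$.

Consider the limit $\rho\to0$. The branches $\xi<\xi_-$ and $\xi>\xi_+$ of the curve $\eta=\Psi(\xi)$ are attracting. The slow motion is upward on the first branch, except for rest at $\xi=1$, and downward on the second. Both folds are generic jump points.

The singular orbit leaving $\xi=1$ therefore jumps at $\xi_-$, descends the second branch, and jumps back at the height
$$0<\Psi(\xi_+)<\Psi(3)=9/2<14/3=\Psi(1).$$
It lands on the first branch at a point with $\xi<1$.

By [13, 14], the separatrix follows this loop for small ρ. It then lies on a stable fibre of the slow manifold whose base point has $\xi<1$. That base point tends to the saddle-node along the slow manifold, so the return is along the centre direction. The two ends of the separatrix form a local centre manifold, and hence $\mathcal C$ is smooth. ∎

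Let $\xi(t)$ be the pulse along this separatrix. At both ends, $\dot\xi\sim{\rm const}/t^2$. The Fourier transform of the real, nonzero, integrable function $\dot\xi$ is nonzero at some positive frequency. Since R only rescales the time of the pulse, we can fix R so that
$$\int_{-\infty}^{\infty}\dot\xi(t)e^{-i\omega_0t}\,dt\ne0.\tag{9}$$

At $\kappa=\varepsilon=\zeta=\nu=\delta=0$, take the product of $\mathcal C$, a small forward-invariant disc in the Hopf centre manifold, and the equilibrium of (6). The tangential rate on $\mathcal C$ is zero, because its only invariant measure sits at the saddle-node. The rates in the disc are as small as we wish, while all normal rates are negative and bounded away from zero.

After the usual cut-off outside the disc, the persistence theorem [13] applies. For all small $\kappa,\varepsilon,\zeta,\nu,\delta$ it gives a smooth family of attracting three-dimensional manifolds M with $C^1$ stable fibrations. It remains to study the flow on M.

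### 3.4. The return map

Consider a smooth family of three-dimensional flows with parameter μ and the following properties.

- **(S1)** At $\mu=0$ there is a nondegenerate saddle-node cycle Γ of frequency ω, whose other multiplier is $e^{-2\pi\lambda_*/\omega}<1$. It is unfolded at nonzero speed and is absent for $\mu>0$.
- **(S2)** Every orbit of $W^u(\Gamma)\setminus\Gamma$ tends to Γ as $t\to+\infty$ and avoids the strong stable manifold.

The limit in the next lemma is classical [6, 7]. We give a proof because we also need parameter derivatives and the distortion bound.

**Lemma 3.** *There are a transversal annulus Σ and a decreasing function $\tau(\mu)\sim{\rm const}\cdot\mu^{-1/2}$ with the following properties. Let $T_{n,a}:\Sigma\to\Sigma$ be the return map at $\tau(\mu)=2\pi n+a$, with a bounded. Then*
$$T_{n,a}(s,y)\to(a+F(s,y),0)\quad\text{in }C^5\text{ with respect to }(s,y,a).$$
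*Moreover, $dF\neq0$, condition 3 of Theorem WY holds, and the return time is $(2\pi n/\omega)(1+o(1))$. Under changes of further parameters that preserve (S1), property (S2) persists and $f=F(\cdot,0)$ varies continuously in $C^5$.*

*Proof.* Straighten the strong stable foliation near Γ, and use the angle θ along Γ as time. Finitely many averaging steps give
$$\frac{d\chi}{d\theta}=v(\chi,\mu)+r(\chi,\theta,\mu),\qquad\frac{dy}{d\theta}=-yW(\chi,\theta,y,\mu).$$
Here W is close to $\lambda_*/\omega$, and
$$v=v_1\mu+v_2\chi^2+O(\mu^2+|\mu\chi|+|\chi|^3),\qquad v_1,v_2>0.$$
For $\mu\ge0$, the function v is comparable to $\mu+\chi^2$. The remainder r and its first six derivatives are $O((\mu+\chi^2)^p)$, with p as large as we wish.

Put $\tau=\int_{-d}^{d}d\chi/v$ for a small $d>0$. Then
$$\tau\sim\pi(v_1v_2\mu)^{-1/2},\qquad-\tau'\asymp\mu^{-3/2},\qquad\tau^{(j)}=O(\mu^{-j-1/2}).$$
Consequently μ and its derivatives with respect to τ tend to zero as $\tau\to\infty$.

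*The angle.* We have $d\theta/d\chi=1/v+S(\chi,\theta,\mu)$, where S also vanishes to high order. On $[-d,0]$ put $\tau_-=\int_{-d}^{\chi}d\chi/v$ and $s=\theta-\tau_-$. Then
$$ds/d\chi=S(\chi,s+\tau_-,\mu).$$
The j-th parameter derivatives of $\tau_-$ are $O((\mu+\chi^2)^{-j-1})$. For large p, the right-hand side and its first five derivatives in s and the parameters therefore extend continuously to $\chi=\mu=0$. Solving up to $\chi=0$ defines a circle diffeomorphism $H_-(\theta_{\rm in},\mu)$ that is $C^5$ for $\mu\ge0$.

On $[0,d]$, use $s=\theta+\int_\chi^d d\chi/v$ and solve backwards. This defines $H_+(\theta_{\rm out},\mu)$ in the same way. Matching at $\chi=0$ gives the exact relation
$$H_+(\theta_{\rm out},\mu)=\tau(\mu)+H_-(\theta_{\rm in},\mu).\tag{10}$$

*The transverse variable.* We have $|y|\le Ce^{-c'(\theta-\theta_{\rm in})}$ with $c'>0$. Take χ as the independent variable. Each derivative of y with respect to the initial data and μ solves a linear equation with the same contraction. Its forcing terms contain y or a lower derivative of y, with coefficients bounded by powers of $1/\mu$. By induction, $y_{\rm out}$ and its first five derivatives are $O(\mu^{-C}e^{-c'\tau})$, which tends to zero.

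*The global passage.* Take d small, and let $\Sigma=\{\chi=d,\ |y|\le y_0\}$ with $y_0$ small and coordinate $s=H_+(\theta,\mu)$. By (S2) and compactness, the flow maps Σ diffeomorphically into the section $\chi=-d$ in bounded time. This property is open.

Let F be the angular component of this map at $\mu=0$, followed by $H_-$. Then $dF\ne0$, and (10) gives the stated convergence. The construction is continuous in further parameters. Orbits spend a bounded time outside any fixed neighbourhood of Γ, which gives the return time.

*The determinant.* Up to factors bounded above and below, $|\det DT_{n,a}|$ equals $\exp(-\int W(\chi,\theta,0,\mu)\,d\theta)$. Write the integrand as $\overline W(\chi,\mu)+\partial_\theta\widetilde W$, with $\widetilde W$ periodic in θ. The integral of the second term is a boundary term minus $\int\partial_\chi\widetilde W\,d\chi$, so it is bounded. The first term contributes $\int_{-d}^d\overline W\,d\chi/v+O(1)$, whose main part is the same for all orbits. This proves condition 3. ∎

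The phases $H_\pm$ have a description independent of coordinates. At $\mu=0$, take two orbits of $W^u$ and let $\chi_j,\chi'_j$ be their successive crossings of $\theta=0$. By the construction above, the difference of their phases, modulo 2π, is
$$H'_\mp-H_\mp=\lim_{j\to\pm\infty}2\pi\,\frac{\chi_j-\chi'_j}{\chi_{j+1}-\chi_j}.\tag{11}$$
The denominator is of order $j^{-2}$, whereas y is exponentially small. Hence χ may be replaced by any $C^1$ function on the section with nonzero derivative in the centre direction.

### 3.5. The phase shift caused by a pulse

Let $\delta=\zeta=\nu=0$ and let $\kappa>0$ be small. The product of the saddle-node of Lemma 2 and the stable cycle of Lemma 1 is a cycle Γ in M. It satisfies (S1) with $\mu=\zeta$.

**Lemma 4.** *For every $A>0$ with $A\ne1$ there is $A_0>0$ such that (S2) holds for $\varepsilon=A_0\sqrt\kappa$ and small κ. As $\kappa\to0$, up to shifts of the argument and the value,*
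$$f(s)\to\arg(e^{is}+A)-\sigma\ln|e^{is}+A|\quad\text{in }C^5.\tag{12}$$

*Proof.* The forcing $\xi-1$ in (4) decays only as $1/t$. However, g occurs on the right only in the first equation, so we may replace g by $g-\varepsilon(\xi-1)$. For $Y=(x,g,u)/\sqrt\kappa$ we then obtain
$$\dot Y=\mathcal F_\kappa(Y)-A_0\dot\xi(t)\,\mathbf e,\qquad\mathbf e=(0,1,0),\tag{13}$$
where $\mathcal F_\kappa$ is the rescaled unforced field. The new forcing is integrable.

*The unforced flow $\phi_t$.* Use the Hopf normal form through order four and straighten the stable foliation. Put $z=(\kappa/|\operatorname{Re}c_1|)^{1/2}w$, $\varrho=|w|$ and $\vartheta=\arg w-\sigma\ln\varrho$. On compact subsets of $\{w\ne0\}$,
$$\dot\varrho=\kappa(\varrho-\varrho^3)+O(\kappa^2),\qquad\dot\vartheta={\rm const}+O(\kappa^2),$$
with the same estimates for derivatives of the remainders. The third coordinate contracts at a rate of order one.

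An $O(\kappa)$ change of coordinates, with $\varrho$ replaced by its deviation $r$ from the cycle, gives
$$\dot r=-\kappa rB_1(r,\vartheta),\qquad\dot\vartheta=\omega+\kappa^2rB_2(r,\vartheta).$$
The functions $B_1,B_2$ are uniformly smooth, and $B_1\ge{\rm const}>0$. Pass to the time κt and the variable $\vartheta-\omega t$. The variational equations show inductively that r and its derivatives with respect to initial data decay exponentially in κt. They also show that $\vartheta-\omega t$ changes by $O(\kappa)$, together with its derivatives.

Thus, on these compact sets, the derivatives of $\phi_t$ up to order seven are bounded uniformly in $t\ge0$ and κ. The asymptotic phase $\Theta_\kappa$ tends in $C^6$ to $\arg w-\sigma\ln|w|$.

*The tails of the pulse.* The nonlinear variation-of-constants formula for (13) is
$$Y(t)=\phi_{t-t_0}(Y(t_0))-A_0\int_{t_0}^tD\phi_{t-t'}(Y(t'))\,\mathbf e\,\dot\xi(t')\,dt'.$$
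We also have
$$\frac{d}{dt}\bigl(\Theta_\kappa(Y)-\omega t\bigr)=-A_0\dot\xi\,D\Theta_\kappa(Y)\mathbf e .$$
Since $\int_{|t|>T}|\dot\xi|\,dt=O(1/T)$, Gronwall's inequality applies on either tail. The forcing there changes the solution, its phase and their derivatives by $O(1/T)$, uniformly in κ.

Start on the cycle at time $t_0$ with phase $\omega t_0+s$, and let $t_0\to-\infty$, along a subsequence if necessary. We obtain a $C^5$ family of orbits of $W^u$ with backward asymptotic phase s.

*The middle of the pulse.* On $[-T,T]$, equation (13) tends smoothly to a linear system as $\kappa\to0$. Its critical component is
$$\dot w=i\omega_0w-A_0b_0\dot\xi(t).$$
Here $b_0\ne0$. Indeed, the Jacobian sends $\mathbf e$ to $(1,0,0)$, so $\mathbf e$ is not the stable eigenvector. The stable component stays bounded independently of T. Hence
$$e^{-i\omega_0T}w(T)=e^{is}-A_0b_0\int_{-\infty}^\infty\dot\xi e^{-i\omega_0t}dt+O(1/T)+o(1)$$
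in $C^5$, where $o(1)\to0$ as $\kappa\to0$ at fixed T.

By (9), we can choose $A_0$ so that the constant term has modulus A. Since $A\ne1$, the value $w(T)$ stays away from zero. The tail estimate, applied from arbitrarily late times, shows that all these solutions return to the cycle. Letting first $\kappa\to0$ and then $T\to\infty$, we find that their forward asymptotic phase tends to (12), up to shifts.

Finally, use ξ in place of χ in (11). All these orbits lie over the same pulse, and $\dot\xi(t+O(1))/\dot\xi(t)\to1$. The limit (11) is therefore the difference of their asymptotic phases. So our family exhausts $W^u\setminus\Gamma$, and its phase map is f up to shifts. These orbits avoid the strong stable manifold because $\xi\to1$ only algebraically. ∎

Formula (12) contains two useful cases.

- For $A>1$ the limit has degree zero, and its derivative is at most $\sqrt{1+\sigma^2}/(A-1)$ in modulus.
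- For fixed $L>0$ and $A=L/\sigma$, the limit is $s-L\cos s+O(1/\sigma)$ in $C^5$. By Lemma 1 and a shift of s, the map f can be made arbitrarily close to Arnold's map $s+L\sin s$.

### 3.6. The dissipation α as the control parameter

Fix κ and ε, and restore small δ and ν. By the implicit function theorem, the saddle-node cycle persists on a smooth surface $\zeta=\zeta_*(\nu,\delta)$, with $\zeta_*(\nu,0)=0$. It is absent for $\zeta>\zeta_*$. Along this cycle, $(\xi,\eta)=(1,14/3)+O(\delta)$.

Averaging the last two equations of (4) over the cycle gives
$$\langle u\rangle=-\frac{\nu}{1+\gamma}+O(\delta).$$
The row $(1,1/(2\rho))$ annihilates the matrix (8), and $6\eta V_N=4$ at the saddle-node. Averaging $\dot\xi+\dot\eta/(2\rho)$ in (7) therefore gives
$$0=R\zeta_*-4R\delta\langle u\rangle+\delta\cdot{\rm const}+O(\delta^2),$$
where the constant does not depend on ν. Since $\zeta_*$ is smooth,
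$$\partial_\nu\zeta_*(0,\delta)=-\frac{4\delta}{1+\gamma}+O(\delta^2)<0\tag{14}$$
for small $\delta>0$.

Fix such a δ and set $\zeta=\zeta_*(0,\delta)$. All 34 constants are now fixed and positive. They were chosen in the order
$$c,\quad\alpha_1,\quad\rho,\quad R,\quad A_0,\quad\kappa,\quad\delta.$$
By (14), property (S1) holds with $\mu=\alpha-1$. By Lemma 3, property (S2) holds and f is as close as we wish to its value at $\delta=0$.

At this fixed δ, the manifold M persists under small changes of all the constants. So do (S1) and (S2), with $\mu=\alpha-\alpha_*$ for some $\alpha_*$ near 1, and f varies continuously. We obtain three nonempty open sets:

- $U_A$, where f has degree zero and $|f'|<1/2$;
- $U_B$, where f is close to $s+\frac12\sin s$;
- $U_C$, where f is close to $s+L\sin s$ for a fixed large L.

### 3.7. The three scenarios

We now complete the proof of the Theorem. Let $\mathcal A_\alpha$ consist of the orbits through $\bigcap_{j\ge0}T_{n,a}^j(\Sigma)$. Let $\mathcal O_\alpha$ be the union of the local stable fibres over the forward orbits of the interior of Σ.

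In each case choose a point $s_0$ with $|f'(s_0)|<1$, taking a critical point in case C. Put $a_0=s_0-f(s_0)$, and define $\alpha^{(n)}$ by
$$\tau(\alpha^{(n)}-\alpha_*)=2\pi n+a_0.$$
This gives (2), and $I_n$ corresponds to $a\in[a_0,a_0+2\pi]$.

At $a=a_0$ the limiting map has an attracting fixed point. It persists for large n on a fixed interval of a. Since $-\tau'\asymp\mu^{-3/2}$, this interval occupies a fraction of $I_n$ bounded below.

By (10), every orbit makes $n+O(1)$ turns per pulse. For the fixed point at $\alpha^{(n)}$, both $\theta_{\rm in}$ and $\theta_{\rm out}-2\pi n$ converge. Count the turns on a section $\theta={\rm const}$ that avoids these two limits. For large n their number is n plus a fixed integer, which we remove by renumbering.

**Case A.** Reduce $y_0$ so that $|\partial_sF|<3/4$ on Σ. For large n, the map $T_{n,a}$ contracts the length element $|ds|+C|dy|$, where C is a large fixed number. Hence $\mathcal A_\alpha$ is a single stable cycle. Its length and period are of order n.

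**Case B.** The limiting map is a diffeomorphism on the circle $y=0$ and collapses the transverse direction. For large n, the graph transform gives an invariant circle attracting all of Σ. This circle is $C^4$ jointly with a, and the restricted map is close to $a+f$. Its rotation number is therefore nonconstant on $I_n$.

Herman's theorem [16] states that a $C^1$ path of $C^3$ circle diffeomorphisms with nonconstant rotation number has a set of parameters of positive measure at which the map is conjugate to an irrational rotation. This proves (B).

**Case C.** On the arc $|s|\le\pi/3$ we have $f'\ge L/2$. For large L and every a, two disjoint interior subarcs are expanded across this arc by $a+f$. Together with the strong transverse contraction, this gives a horseshoe for all large n.

Near $s_0$, put $X=-f''(s_0)(s-s_0)/2$ and $\Lambda=-f''(s_0)(a-a_0)/2$. Since $|f''(s_0)|\sim L$ and $f'''=O(L)$, the map $a+f$ becomes
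$$X\mapsto\Lambda-X^2+O(1/L)$$
in $C^2$ on bounded sets. For large L, this unimodal family runs from a map with a fixed critical point to a full map. By the intermediate value theorem for kneading sequences [17], it contains the superstable doubling cycles of all periods $2^j$. Each persists for large n as a stable cycle $n\cdot2^j$.

Lemma 3 verifies all hypotheses of Theorem WY. In particular, condition 2 follows from $dF\neq0$. We obtain sets $J_n\subset I_n$ of positive measure, and SRB measures that suspend to the flow. The stable fibration of M is $C^1$, so almost every point of the ten-dimensional region $\mathcal O_\alpha$ is generic.

The exponents of a hyperbolic ergodic measure are limits of exponents of periodic orbits [18]. Hence the positive exponent of the return map lies between $c_0$ and $\sup\ln\|DT_{n,a}\|$, which is bounded uniformly in n. Dividing by the mean return time gives $C_1/n\le\lambda_1\le C_2/n$. The entropy formula for SRB measures [19] gives $h=\lambda_1$.

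The flow direction has exponent zero. The sum of the three exponents tangent to M is the mean divergence on M. As $n\to\infty$, the measures converge to the invariant measure on Γ, because the time per pulse spent outside any neighbourhood of Γ is bounded. The mean divergence on Γ is $-\lambda_*$, so the negative tangential exponent tends to $-\lambda_*$. By normal hyperbolicity, the other seven exponents are smaller still. This proves (3).

Finally, Young's formula [20] gives the Hausdorff dimension of the measure on Σ as $h(1/\lambda_1+1/|\lambda_3|)$. Adding the flow direction gives $2+\lambda_1/|\lambda_3|=D_{\rm Fr}$. ∎

## 4. Conclusions

On open sets of constants, the dissipation of the membrane potential alone drives model (1) through stable cycles of all sufficiently large multiplicities. The order–order transitions, tori and order–chaos transitions reported in [2] are each realized in an infinite cascade. They correspond to different values of the pulse strength A and the shear σ in the single circle map (12).

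In the chaotic cascade, the predictability horizon is of order n and $D_{\rm Fr}-2$ is of order $1/n$. The Pesin and Kaplan–Yorke formulas, used in [2] as computational rules, hold exactly for these attractors.

Our constants are widely separated in scale, and the smallness thresholds are not explicit. The theorem does not certify the numerical values in [2]. Whether the cascade at the experimentally fitted constants has the same origin remains open.
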